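\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HS}{{\rm HS}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Deviations via negative moments]{Large and moderate deviation bounds for non-Hermitian matrices via negative moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the eigenvalue distribution of a non-Hermitian $n\times n$ random matrix concentrates at the optimal speed $n^2$. The entries are independent and sub-Gaussian with bounded densities. They may be real or complex and need not be centered or identically distributed. For centered entries of equal variance we obtain Gaussian tails in the local circular law throughout the moderate range: a deviation $u$ of a smooth bulk statistic has probability at most $\exp(-cu^2/\log^2(2n/u))$, which is sharp up to the logarithm. Applications include hole probabilities, the number of real eigenvalues and the lower tail of the spectral radius. The main tool is a bound on joint negative moments of the characteristic polynomial at a number of points proportional to $n$.
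\end{abstract}
\maketitle

\section{Introduction}

How rarely does a region contain the wrong number of eigenvalues of a random matrix? If the eigenvalues form a determinantal process with Hermitian kernel, this number is a sum of independent Bernoulli variables. D\"oring and Eichelsbacher \cite{DE} combined that fact with cumulant bounds to prove a moderate deviation principle, and they proved another one for the characteristic polynomials of the circular ensembles. For Hermitian matrices a good deal is known without any exact solvability. Guionnet and Zeitouni \cite{GZ} showed that the spectral measure concentrates at speed $n^2$, and Gaussian tails for eigenvalue counts were obtained in \cite{DE2,BLZ}.

For non-Hermitian matrices the situation is different. The Ginibre ensembles have an explicit eigenvalue density, which gives large deviations at speed $n^2$ \cite{BZ,PH}, concentration inequalities \cite{CHM} and the probabilities of holes and of charge fluctuations \cite{JLM}. For general independent entries one has the circular law \cite{Girko,Bai,TV}, its local version outside events of probability $O(n^{-D})$ for every $D$ \cite{BYY,AEK}, and a central limit theorem \cite{CES}. Recent work treats powers of the characteristic polynomial \cite{CL} and large deviations of the spectral radius \cite{Han}. We are not aware of concentration of the eigenvalue distribution at speed $n^2$ outside the solvable models, even for a Ginibre matrix plus a general deterministic matrix.

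The obstacle is easy to describe. Let $A$ have eigenvalues $\lambda_1,\dots,\lambda_n$, let $\mu_A=\frac1n\sum_j\delta_{\lambda_j}$, and put
$$
U(z)=\log|\det(A-z)|,\qquad U_\eta(z)=\tfrac12\log\det\bigl((A-z)^*(A-z)+\eta^2\bigr)\ge U(z).
$$
For $f\in C_c^2(\C)$ Girko's formula reads
\begin{equation}\label{girko}
\sum_{j=1}^n f(\lambda_j)=\frac1{2\pi}\int\Delta f(z)\,U(z)\,d^2z.
\end{equation}
The function $U_\eta$ is a Hermitian statistic and is well concentrated. The difference $U_\eta-U$ is usually estimated at one point $z$ at a time, through the small singular values of $A-z$. But a single singular value of size $e^{-a}$ occurs with probability $e^{-O(a)}$, already for Gaussian entries. Such arguments therefore stop at probabilities $e^{-O(n)}$. The aim of this paper is to pass this barrier by treating many points $z$ together.

By the \emph{coordinates} of a real matrix we mean its entries, and by those of a complex matrix the real and imaginary parts of its entries. Throughout, $n\ge2$ and $A$ is a real or a complex random $n\times n$ matrix. For a constant $K\ge1$ we consider two conditions.
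\begin{itemize}
\item[(D)] The coordinates of $\sqrt n A$ are independent and have densities bounded by $K$.
\item[(S)] Each coordinate $\xi$ of $\sqrt n(A-\E A)$ satisfies $\E e^{\xi^2/K^2}\le2$, and $\|\E A\|_\HS^2\le Kn$.
\end{itemize}
The letters $c,C$ denote positive constants which depend only on $K$ and on parameters declared fixed. Our basic estimate needs no moment condition.

\begin{theorem}\label{main}
Assume {\rm (D)}. Let $1\le t\le n/8$ be an integer and $\eta=t/n$. Let $\nu$ be a probability measure on $\{|z|\le K\}$ with density at most $Kn/t$. Then, with $\Omega=\{\|A\|_\HS^2\le Kn\}$,
$$
\E\Bigl[\exp\Bigl(t\int(U_\eta-U)\,d\nu\Bigr)1_\Omega\Bigr]\le (n/t)^{Ct^2}.
$$
\end{theorem}

For a point mass $\nu$ and large $t$, the left-hand side is infinite for Ginibre matrices. Averaging over $z$ thus turns an exponential tail into a Gaussian one. Under (S), Markov's inequality gives $\Pp(\Omega^c)\le e^{-n^2}$ once $K$ is enlarged. Hence (D) and (S) imply
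\begin{equation}\label{tiny}
\Pp\Bigl(\int(U_\eta-U)\,d\nu>Ct\log(n/t)\Bigr)\le2e^{-t^2}.
\end{equation}

The first consequence is a non-Hermitian counterpart of the theorem of Guionnet and Zeitouni. Let $d(\mu,\mu')$ be the supremum of $|\mu(f)-\mu'(f)|$ over all $1$-Lipschitz functions with $|f|\le1$.

\begin{theorem}\label{global}
Assume {\rm (D)} and {\rm (S)}, and fix $\varepsilon>0$. Then
$$
\Pp\bigl(d(\mu_A,\E\mu_A)\ge\varepsilon\bigr)\le Ce^{-cn^2}.
$$
\end{theorem}

We use two standard facts. Let $a$ be a row or column of $A-\E A$, written as a column vector and possibly conjugated. For a deterministic vector $b$ and a deterministic Hermitian matrix $0\le\Pi\le1$ put
$$
q=(a+b)^*\Pi(a+b),\qquad m=n^{-1}\Tr\Pi+b^*\Pi b.
$$
Under (S), the Hanson--Wright inequality \cite{RVHW} and the sub-Gaussian bound for the linear term give
\begin{equation}\label{hw}
\Pp\bigl(|q-\E q|>C(\sqrt{rm/n}+r/n)\bigr)\le4e^{-r},\qquad r>0.
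\end{equation}
Next, suppose $\Pp(|X|>\sigma\sqrt r+\varrho r)\le8e^{-r}$ for all $r>0$, where $\varrho\le C\sigma$. Then $\|X\|_{L^k}\le C(\sigma\sqrt k+\varrho k)$, and summing the exponential series gives
\begin{equation}\label{gamma}
\log\E e^{\lambda(X-\E X)}\le C\lambda^2\sigma^2\qquad\text{for }|\lambda|\le c/\varrho.
\end{equation}

\begin{proof}[Proof of Theorem \ref{global}]
Fix $f\in C_c^2(\C)$. Let $0<\theta\le1/8$, $n\ge2/\theta$, $t=\lfloor\theta n\rfloor$ and $\eta=t/n$; constants do not depend on $\theta$. For $z$ in the support of $f$, let $x_i^*$ be row $i$ of $A-z$, let $M_i$ consist of the other rows, and put $R_i=\eta^2(M_i^*M_i+\eta^2)^{-1}$. By the matrix determinant lemma, $U_\eta(z)-\frac12\log(\eta^2+x_i^*R_ix_i)$ does not depend on row $i$. The function $\log(\eta^2+\cdot)$ is $\eta^{-2}$-Lipschitz on $[0,\infty)$. So \eqref{hw} and \eqref{gamma} show, with $\E_i$ denoting integration over row $i$, that
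$$
\log\E_i\, e^{\lambda(U_\eta-\E_iU_\eta)}\le\frac{C\lambda^2(1+\|\E x_i\|^2)}{n\eta^4},\qquad|\lambda|\le cn\eta^2.
$$
By Jensen's inequality the same bound holds conditionally for the $i$th increment of the martingale that reveals the rows in order. Since $\sum_i\|\E x_i\|^2\le Cn$, we obtain $\log\E e^{\lambda(U_\eta-\E U_\eta)}\le C\lambda^2\eta^{-4}$. Average over $z$ by Jensen's inequality and take $\lambda=\pm c\theta\eta^4n$. This gives
$$
\Pp\Bigl(\Bigl|\int\Delta f\,(U_\eta-\E U_\eta)\,d^2z\Bigr|>\theta n\|\Delta f\|_1\Bigr)\le2e^{-c\theta^6n^2}.
$$
Now apply \eqref{tiny} with $\nu$ uniform on a large disc containing the support of $f$. By \eqref{girko}, $\mu_A(f)$ lies within $C\theta\log(1/\theta)$ of a deterministic number, outside an event of probability $4e^{-c\theta^6n^2}$. As $\mu_A(f)$ is bounded and $\theta$ is arbitrary, it concentrates around its mean at speed $n^2$.

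Finally, $\sum_j|\lambda_j|^2\le\|A\|_\HS^2$. Therefore $\E\mu_A$, and on $\Omega$ also $\mu_A$, give mass at most $C/R^2$ to $\{|z|>R\}$. On $\{|z|\le R\}$ the test functions defining $d$ are uniformly approximated by finitely many functions in $C_c^2(\C)$ bounded by $2$. A union bound ends the proof.
\end{proof}

\begin{remark}
\'Sniady \cite{Sniady} showed that small Gaussian noise makes the eigenvalues of any matrix follow its Brown measure, by controlling $U_\eta-U$ at each fixed $z$. Theorem \ref{main} gives such control with probability $1-e^{-cn^2}$. The density assumption is essential for our argument, and we prove nothing for entries with atoms, such as random signs.
\end{remark}

In Section 2 we prove Gaussian tails in the local circular law, for all deviations between $\log^2n$ and $n$, together with a lower bound. Section 3 treats eigenvalue counts and the stability of the circular law. The proof of Theorem \ref{main} is given in Section 4 and is independent of the other sections.

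\section{Application to the local circular law}

Call $A$ \emph{standard} if (D) and (S) hold, $\E A=0$, and $\E|a_{ij}|^2=1/n$ for all $i,j$. For a real function $f$ supported in the unit disc put
$$
L_n(f)=\sum_{j=1}^nf(\lambda_j)-\frac n\pi\int f\,d^2z.
$$
For smooth $f$ and i.i.d.\ entries this statistic is asymptotically normal without any rescaling, see \cite{RiderVirag} for the Ginibre ensemble and \cite{CES} for general complex entries. A deviation $u$ with $1\ll u\ll n$ is therefore moderate, and one expects the speed $u^2$.

\begin{theorem}\label{local}
Let $A$ be standard and fix $\kappa\in(0,1)$. For every real $f\in C^2$ supported in $\{|z|\le1-\kappa\}$ and all $C\log^2n\le u\le n$,
$$
\Pp\Bigl(|L_n(f)|>u\Bigl(\|\Delta f\|_1+\frac un\|\Delta f\|_\infty\Bigr)\Bigr)\le\exp\Bigl(-\frac{cu^2}{\log^2(2n/u)}\Bigr).
$$
The constants do not depend on $f$.
\end{theorem}

\begin{remark}
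If $f(z)=f_0((z-z_0)/r)$, the bracket is of order one for $u\le nr^2$. So the theorem covers mesoscopic statistics and deviations up to the number of eigenvalues in the support. The local laws of \cite{BYY,AEK} need no density, but they concern events of much larger probability. Proposition \ref{lower} below shows that the exponent is right up to the logarithm, and of the exact order when $u$ is proportional to $n$. We do not identify a rate function.
\end{remark}

Besides Theorem \ref{main} we need a Gaussian tail for the Hermitian part. Fix $|z|\le1-\kappa$ and $M=A-z$. For $y>0$ and any matrix $N$ put $R(N)=y^2(N^*N+y^2)^{-1}$, and let
$$
S_y=\Tr R(M)=\Tr R(M^*)=y\,\partial_yU_y(z).
$$
Define
$$
F(\alpha,\alpha')=\frac{y^2}{y^2+\alpha+|z|^2y^2/(y^2+\alpha')},\qquad
h(p)=\frac p{F(p,p)}=p+\frac{p^2}{y^2}+\frac{|z|^2p}{y^2+p}.
$$
The function $h$ increases from $0$ to $\infty$. Let $p_*=p_*(y,z)$ solve $h(p_*)=1$. Then
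\begin{equation}\label{stab}
ph'(p)\ge h(p)-|z|^2,\qquad\kappa\le p_*+p_*^2/y^2\le1.
\end{equation}
In particular $p_*$ and $y^2/(y^2+p_*)$ are both comparable to $\min(y,1)$.

\begin{lemma}\label{herm}
If $s\in\R$ and $\tau:=|s|+\log n\le cn\min(y,1)$, then
$$
\log\E\exp\bigl(s(S_y-np_*)\bigr)\le C|s|\tau.
$$
\end{lemma}

The proof runs the Schur complement argument of \cite{BYY} under an exponentially tilted law. For log-gases, tilting goes back to Johansson \cite{Joh}, and local laws with Gaussian tails were proved in \cite{BMP}.

\begin{proof}
Let $\Q$ have density proportional to $e^{sS_y}$ with respect to $\Pp$. It suffices to show that $|\E_\Q S_y-np_*|\le C\tau$, and then to integrate in $s$. Put $p=S_y/n$ and $\delta=(\tau/np_*)^{1/2}$. By hypothesis $\delta$ is as small as we please.

\emph{Step 1: identities.} Let $x_i^*$ be row $i$ of $M$, let $M_i$ consist of the other rows, and put $R_i=R(M_i)$. Let $c_i$ be column $i$ of $M_i$, let $N_i$ consist of the other columns of $M_i$, and put $R_i'=R(N_i^*)$. The Schur complement and rank-one formulas give
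$$
R(M^*)_{ii}=\frac{y^2}{y^2+x_i^*R_ix_i},\qquad(R_i)_{ii}=\frac{y^2}{y^2+c_i^*R_i'c_i},
$$
$$
\Tr R_i-S_y=\psi_i:=\frac{x_i^*R_i^2x_i}{y^2+x_i^*R_ix_i}\in[0,1].
$$
Applying the last formula once more, to a column, yields $|\Tr R_i'-S_y|\le1$. Under $\Pp$, the conditional means of the two quadratic forms are
$$
m_i=n^{-1}\Tr R_i+|z|^2(R_i)_{ii},\qquad m_i'=n^{-1}\Tr R_i'.
$$
Put $Y_i=x_i^*R_ix_i-m_i$ and $Y_i'=c_i^*R_i'c_i-m_i'$. Then
\begin{equation}\label{sce}
p=\frac1n\sum_{i=1}^nF\bigl(n^{-1}\Tr R_i+Y_i,\ n^{-1}\Tr R_i'+Y_i'\bigr).
\end{equation}

\emph{Step 2: a rough estimate under $\Q$.} Given the other rows, the $\Q$-law of row $i$ has density proportional to $e^{-s\psi_i}$ with respect to its $\Pp$-law. This density is at most $e^{|s|}$. The same is true for columns. Hence \eqref{hw} holds conditionally under $\Q$ if $r$ is replaced by $r+\tau$ in the threshold. In particular $Y_i$ and $Y_i'$ are bounded in $L^2(\Q)$.

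Consider the scales $y,2y,4y,\dots$, up to the first one which is at least $1$. A union bound gives an event $\mathcal G$ with $\Q(\mathcal G^c)\le n^{-10}$ on which, for all $i$ and at each of these scales,
$$
\|x_i\|^2\le C,\qquad|Y_i|\le C\bigl(\sqrt{\tau m_i/n}+\tau/n\bigr),\qquad|Y_i'|\le C\bigl(\sqrt{\tau m_i'/n}+\tau/n\bigr).
$$
Work on $\mathcal G$, and suppose that $p$ is at least a fixed multiple of $p_*$ at one of the scales. Then $\tau/(np)\le C\delta^2$, so $Y_i=O(\delta m_i)$ and $Y_i'=O(\delta m_i')$. All terms in the denominators of Step 1 are nonnegative, and we obtain $p=F(p,p)(1+O(\delta))$. Thus $h(p)=1+O(\delta)$, and \eqref{stab} gives $p=p_*(1+O(\delta))$ at that scale.

At the largest scale the supposition holds because $R(M^*)_{ii}\ge y^2/(y^2+\|x_i\|^2)$. It passes from one scale to the next because $S_{y/2}\ge S_y/4$. By induction, at the original scale,
\begin{equation}\label{rough}
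|p-p_*|+|Y_i|+|Y_i'|\le C\delta p_*\qquad\text{on }\mathcal G.
\end{equation}

\emph{Step 3: the means of $Y_i$ and $Y_i'$.} Condition on all rows except row $i$, and suppose that $\Tr R_i\ge np_*/2$. Put $m=y^2+m_i$, so that $\tau/(nm)\le2\delta^2$. Let $m''$ be the conditional $\Pp$-mean of $x_i^*R_i^2x_i$, and put $Y''=x_i^*R_i^2x_i-m''$. Then $m''\le m$ and
$$
\psi_i-m''/m=(Y''-\psi_iY_i)/m.
$$
By \eqref{hw} and \eqref{gamma}, $\log\E_ie^{\lambda(\psi_i-\E_i\psi_i)}\le C\lambda^2/(nm)$ for $|\lambda|\le cnm$. By convexity, the relative entropy of the tilted law of the row is at most the value of this function at $\lambda=-2s$. So it is at most $C\tau^2/(nm)$.

Let $Y$ be any centered form $q-\E_iq$ in row $i$ as in \eqref{hw}, with $\E_iq\le2m$. Then $\log\E_ie^{\lambda Y}\le C\lambda^2m/n$ for $|\lambda|\le cn$. The entropy inequality with $\lambda=\pm\tau/m$ gives
$$
\bigl|\E_\Q[\,Y\mid\text{other rows}\,]\bigr|\le\frac m\tau\cdot\frac{C\tau^2}{nm}=\frac{C\tau}n.
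$$
This applies to $Y_i$. The same argument for column $i$ applies to $Y_i'$, since $\Tr R_i'\le S_y+1$. The conditioning events contain $\mathcal G$, and by the Cauchy--Schwarz inequality their parts outside $\mathcal G$ contribute $O(n^{-5})$. Hence
\begin{equation}\label{means}
|\E_\Q[Y_i1_{\mathcal G}]|+|\E_\Q[Y_i'1_{\mathcal G}]|\le C\tau/n.
\end{equation}

\emph{Step 4: conclusion.} On $[p_*/2,2p_*]^2$ the derivatives of $F$ of order $k\le2$ are $O(p_*^{1-k})$. Let $\theta_1,\theta_2$ be its first partial derivatives at $(p_*,p_*)$. Then $1-\theta_1-\theta_2=p_*h'(p_*)\ge\kappa$. Expanding \eqref{sce} and using \eqref{rough}, we find on $\mathcal G$
$$
(1-\theta_1-\theta_2)(p-p_*)=\frac1n\sum_i(\theta_1Y_i+\theta_2Y_i')+O(\delta^2p_*).
$$
Here $\delta^2p_*=\tau/n$. Taking expectations and using \eqref{means} and $|p-p_*|\le1$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
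Put $v=p_*/y$ and $w=y+v$. The equation $h(p_*)=1$ becomes $v(w^2+|z|^2)=w$, and $v\le\min(1,1/y)$. It follows that
$$
W_y(z):=\tfrac12\log(w^2+|z|^2)-\tfrac12v^2
$$
satisfies $y\,\partial_yW_y=p_*$, and $W_y=\log y+O(y^{-2})$ for $y\ge1$. As $y\to0$ we have $v^2\to1-|z|^2$. So $W_0(z)=(|z|^2-1)/2$, the logarithmic potential of the circular law, and $|W_y-W_0|\le y$.

Let $t$ be an integer with $C\log n\le t\le n/8$, and put $\eta=t/n$ and $T=\sqrt{n/t}$. On $\Omega$ we have $0\le U_T-n\log T\le\|A-z\|_\HS^2/T^2\le Ct$. Therefore, on $\Omega$,
\begin{equation}\label{dec}
U-nW_0=-(U_\eta-U)-\int_\eta^T(S_y-np_*)\frac{dy}y+O(t).
\end{equation}
Normalize $f$ so that $\|\Delta f\|_1+(t/n)\|\Delta f\|_\infty=1$. Add a constant on the unit disc to $|\Delta f|$ to obtain the density of a probability measure $\nu$. This density is at most $2n/t$, and $\Delta f\,d^2z=g\,d\nu$ with $|g|\le1$. Put
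$$
X=\frac1{\log(T/\eta)}\int\!\!\int_\eta^Tg(z)(S_y-np_*)\frac{dy}y\,d\nu(z).
$$
Jensen's inequality and Lemma \ref{herm} give $\E e^{sX}\le e^{Cs^2}$ for $s=\pm ct$. Hence $\Pp(|X|>Ct)\le2e^{-ct^2}$. Together with \eqref{girko}, \eqref{tiny} and \eqref{dec}, this shows
$$
\Pp\bigl(|L_n(f)|>Ct\log(n/t)\bigr)\le e^{-ct^2}.
$$
Take $t=\lfloor c'u/\log(2n/u)\rfloor$ with a sufficiently small constant $c'$.
\end{proof}

\begin{proposition}\label{lower}
Let $A$ be standard with i.i.d.\ entries. Fix $f\in C^2$ with compact support in the open unit disc and $\int f\,d^2z\ne0$. With constants depending also on the entry law,
$$
\Pp(|L_n(f)|\ge u)\ge e^{-Cu^2}\qquad\text{for }C\log^2n\le u\le cn.
$$
\end{proposition}

\begin{proof}
Let $\xi=\sqrt n\Re a_{11}$. Since $\xi$ has a density, there is a bounded function $\chi$ with $\E\chi(\xi)=\E\xi\chi(\xi)=0$ and $\E\xi^2\chi(\xi)=1$. Multiply the law of the real part of each entry by $1+\varepsilon\chi$, where $\varepsilon=C'u/n$. The new law $\Q$ has relative entropy $H(\Q|\Pp)\le C\varepsilon^2n^2$.

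Under $\Q$ the matrix $A/\sqrt{1+\varepsilon}$ is standard, with a larger $K$. Apply Theorem \ref{local} to it and to $f(\sqrt{1+\varepsilon}\,\cdot)$. With $\Q$-probability at least $1/2$, the statistic $L_n(f)$ is within $u$ of $-\frac{n\varepsilon}{\pi(1+\varepsilon)}\int f$. This number has modulus at least $2u$ if $C'$ is large. The claim follows from the entropy inequality
\begin{equation}\label{entropy}
\Q(\mathcal E)\log\frac1{\Pp(\mathcal E)}\le H(\Q|\Pp)+\log2,
\end{equation}
valid for every event $\mathcal E$.
\end{proof}

\section{Applications to eigenvalue counts}

Let $N(D)$ be the number of eigenvalues in a set $D$. The complex Ginibre ensemble is determinantal, so \cite{DE} gives moderate deviations for $N(D)$ in that case. There, a bulk disc which should contain $L\gg1$ eigenvalues, $L\ll n$, is empty with probability $\exp(-(\frac14+o(1))L^2)$, see \cite{JLM}. We recover this exponent up to the logarithm for all standard matrices.

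\begin{corollary}\label{disc}
Let $A$ be standard and fix $\kappa\in(0,1)$. Let $D\subset\{|z|\le1-\kappa\}$ be a disc of radius $r$ and put $L=nr^2$. For $C\sqrt L\log n\le k\le L$,
$$
\Pp(|N(D)-L|\ge k)\le2\exp\Bigl(-\frac{ck^4}{L^2\log^2(2nL/k^2)}\Bigr).
$$
In particular, if $L\ge C\log^2n$, then $\Pp(N(D)=0)\le2\exp\bigl(-cL^2/\log^2(2n/L)\bigr)$.
\end{corollary}

\begin{remark}
For $\sqrt L\ll k\ll L$ the Ginibre exponent is of order $k^3/L$, see \cite{JLM}. Our bound is weaker in that range, since it does not use decorrelation along the boundary of $D$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{disc}]
Put $\varepsilon=\kappa k/(20L)$. Choose smooth functions $0\le f_-\le1_D\le f_+\le1$ which agree with $1_D$ at distance more than $\varepsilon r$ from $\partial D$ and satisfy $\|\Delta f_\pm\|_\infty\le C(\varepsilon r)^{-2}$. Then $\|\Delta f_\pm\|_1\le C/\varepsilon$ and $\frac n\pi\int(f_+-f_-)\le k/2$. Apply Theorem \ref{local} to $f_\pm$, with $\kappa/2$ in place of $\kappa$ and $u=c'k^2/L$. For small $c'$ the threshold in that theorem is less than $k/2$.
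\end{proof}

At the macroscopic scale there is no logarithmic loss and no restriction to the bulk. Let $\mu_\circ$ be the uniform law on the unit disc.

\begin{corollary}\label{circ}
Let $A$ be standard and fix $\varepsilon>0$. Each of the following events has probability at most $Ce^{-cn^2}$:
\begin{itemize}
\item[(i)] $d(\mu_A,\mu_\circ)\ge\varepsilon$;
\item[(ii)] the spectral radius of $A$ is at most $1-\varepsilon$;
\item[(iii)] at least $\varepsilon n$ eigenvalues of $A$ are real.
\end{itemize}
Moreover, let $\Pp_n$ be laws of standard matrices with a common $K$, and let $\Q_n$ be any laws with $H(\Q_n|\Pp_n)=o(n^2)$. Then $\mu_A\to\mu_\circ$ in $\Q_n$-probability.
\end{corollary}

\begin{remark}
For the real Ginibre ensemble, Edelman \cite{Edelman} found that all eigenvalues are real with probability $2^{-n(n-1)/4}$, so the speed in (iii) cannot be improved. The last assertion allows arbitrary dependence between the entries. For example, the circular law survives conditioning on any event of probability $e^{-o(n^2)}$.
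\end{remark}

\begin{proof}[Proof of Corollary \ref{circ}]
Along any sequence of standard matrices, Theorem \ref{local} gives $\E\mu_A(f)\to\mu_\circ(f)$ for smooth $f$ with compact support in the open unit disc. This disc has full $\mu_\circ$-measure, so $\E\mu_A\to\mu_\circ$ weakly. Now (i) follows from Theorem \ref{global}. By the portmanteau theorem, the events (ii) and (iii) keep $\mu_A$ at a positive distance from $\mu_\circ$. The last assertion follows from (i) and \eqref{entropy}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the following theorem of Rudzelson--Vershynin type in the form proved by Rudelson and Vershynin \cite[Theorem 1.1]{RVSB}. It is stated there for $\Gamma^T\Gamma=I$, and the general case follows by a linear change of variables.

\begin{lemma}\label{marg}
Let $\xi\in\R^N$ have independent coordinates with densities at most $K'$, and let $\Gamma$ be a real $N\times k$ matrix of rank $k$. Then $\Gamma^T\xi$ has a density bounded by $(C_0K')^k\det(\Gamma^T\Gamma)^{-1/2}$, where $C_0$ is an absolute constant.
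\end{lemma}

Put $\ell=4t$. Let $M(z)$ consist of the first $n-\ell$ rows of $A-z$. For fixed $z$, the matrix $A-z$ is almost surely invertible, so $V(z)=\ker M(z)\subset\C^n$ has dimension $\ell$. Let $\Sigma(z):V(z)\to\C^\ell$ be the map given by the last $\ell$ rows of $A-z$. The decomposition $\C^n=V(z)^\perp\oplus V(z)$ shows that
\begin{equation}\label{factor}
|\det(A-z)|=\det\bigl(M(z)M(z)^*\bigr)^{1/2}\,|\det\Sigma(z)|.
\end{equation}

We write $\Lambda$ for any quantity of the form $(n/t)^{Ct^2}$. Since $n/t\ge8$, this absorbs factors $C^{t^2}$. We repeatedly use the inequality of the arithmetic and geometric means in the form
\begin{equation}\label{amgm}
\prod_j(1+\sigma_j^2)\le\Bigl(1+\frac1k\sum_j\sigma_j^2\Bigr)^k\qquad\text{for at most $k$ real numbers }\sigma_j.
\end{equation}

The first factor in \eqref{factor} can be handled at a single point, because $M(z)$ is far from square. The argument is a higher-order version of the negative second moment identity of \cite{TV}; compare the overcrowding estimates of \cite{Nguyen}.

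\begin{lemma}\label{rect}
For each $z$, with $M=M(z)$ and $\eta=t/n$,
$$
\E\Bigl(\frac{\det(MM^*+\eta^2)}{\det(MM^*)}\Bigr)^t\le e^{Ct^2}.
$$
\end{lemma}

\begin{proof}
Let $\rho$ be the distance of one row of $M$ from the span of some of the others, and condition on the others. The projection $\Pi$ onto the orthogonal complement of this span has rank at least $\ell$. As a function of the real coordinates $x$ of the row, $\rho^2$ is a nonnegative quadratic polynomial. Its quadratic part has at least $\ell$ eigenvalues which are at least $1/2$. For complex $A$ this is clear, and for real $A$ it follows from $(\Pi+\overline\Pi)/2\ge\Pi/2$. Hence $\rho^2\ge\frac12\|\Pi'(x-x_0)\|^2$ for some $x_0$ and a real projection $\Pi'$ of rank $\ell$. Lemma \ref{marg} gives $\Pp(\rho\le\varepsilon\sqrt{\ell/n})\le(C\varepsilon)^\ell$ for all $\varepsilon>0$. As $2t=\ell/2$, it follows that $\E\rho^{-2t}\le(Cn/\ell)^t$.

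Let $M^I$ be $M$ with the rows in $I$ removed. Expansion in principal minors gives
$$
\frac{\det(MM^*+\eta^2)}{\det(MM^*)}=\sum_I\eta^{2|I|}\frac{\det(M^I(M^I)^*)}{\det(MM^*)}.
$$
Restore the rows in $I$ one at a time. The quotient on the right becomes a product of $|I|$ factors of the form $\rho^{-2}$, and by successive conditioning its $L^t$ norm is at most $(Cn/\ell)^{|I|}$. By Minkowski's inequality the sum has $L^t$ norm at most $(1+C\eta^2n/\ell)^n\le e^{Ct}$.
\end{proof}

The next lemma is the main step. For $\mathbf z=(z_1,\dots,z_t)$ put
$$
\mathcal D(\mathbf z)=\prod_{b<a}|z_a-z_b|^2\,|z_a-\bar z_b|^2\ \prod_a|\Im z_a|^\ell.
$$

\begin{lemma}\label{key}
Suppose $|z_a|\le K$ for all $a$ and $\mathcal D(\mathbf z)\ne0$. Let $\E'$ denote integration over the last $\ell$ rows. Then, almost surely,
$$
\E'\Bigl[1_\Omega\prod_{a=1}^t|\det\Sigma(z_a)|^{-1}\Bigr]\le\frac{\Lambda}{\mathcal D(\mathbf z)}.
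$$
\end{lemma}

We write each inverse determinant as an integral over approximate eigenvectors. The integrand is large when these vectors are nearly dependent. But they belong to distinct eigenvalues, and this makes near-dependence rare in the sense of volume. Integral representations of inverse determinants are familiar for invariant ensembles, see \cite{FK}, and the triangularization below is the one behind the Ginibre density, see \cite{Edelman}.

\begin{proof}
Write $V_a=V(z_a)$ and $\Sigma_a=\Sigma(z_a)$. The spaces $V_a$ do not depend on the last $\ell$ rows. We first treat complex $A$.

\emph{Step 1: an integral representation.} Fix a continuous probability density on $[-\frac12,\frac12]$ which is bounded by $2$. Let $g\in\C^\ell$ be a random vector such that the real coordinates of $\sqrt n\,g$ are independent with this density. Let $\varphi$ be the density of $g$, and note that $\|g\|\le1$. If $\sigma_j$ are the singular values of $\Sigma_a$, the substitution $g=\Sigma_av$ gives
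$$
\int_{V_a}\frac{\varphi(\Sigma_av)}{(1+\|v\|^2)^{1/2}}\,dv
\ge\frac{\prod_j\min(1,\sigma_j)}{\sqrt2\,|\det\Sigma_a|^2}
=\frac{|\det\Sigma_a|^{-1}}{\sqrt2\,\prod_j\max(1,\sigma_j)}.
$$
On $\Omega$ we have $\sum_j\sigma_j^2\le Cn$. By \eqref{amgm}, on $\Omega$,
\begin{equation}\label{rep}
\prod_a|\det\Sigma_a|^{-1}\le\Lambda\int_{V_1\times\dots\times V_t}\prod_a\frac{\varphi(\Sigma_av_a)}{(1+\|v_a\|^2)^{1/2}}\,dv_1\cdots dv_t.
\end{equation}

\emph{Step 2: exact eigenvectors.} Let $e_1,\dots,e_t$ be the standard basis of $\C^t$. The vectors $\tilde v_a=(v_a,e_a)\in\C^{n+t}$ are linearly independent. Let $E_a$ be the span of $\tilde v_1,\dots,\tilde v_a$, and define $B_a:E_a\to E_a$ by $B_a\tilde v_b=z_b\tilde v_b$ for $b\le a$. The operator $B_a$ depends only on $v_1,\dots,v_a$.

Let $G$ be the $n\times t$ matrix with columns $(A-z_a)v_a$, and put
$$
\tilde A=\begin{pmatrix}A&-G\\0&\operatorname{diag}(z_1,\dots,z_t)\end{pmatrix}.
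$$
Then $\tilde A\tilde v_a=z_a\tilde v_a$, so $B_t$ is the restriction of $\tilde A$ to $E_t$. Where the integrand in \eqref{rep} is nonzero, the columns of $G$ have norm at most $1$. On $\Omega$ we may therefore restrict the integral to
$$
\mathcal B=\{(v_1,\dots,v_t):\|B_t\|_\HS^2\le C_1n\}
$$
for a suitable constant $C_1$. This set does not depend on the last $\ell$ rows.

\emph{Step 3: integration over the rows.} Let $\mathbf V$ be the matrix with columns $v_a$, and let $g_1,\dots,g_t$ be independent copies of $g$. The expectation $\E'\prod_a\varphi(\Sigma_av_a)$ factorizes over the last $\ell$ rows. Index the components of $g_a$ by these rows. The factor of row $i$ is the density of
$$
\bigl((Av_a)_i-(g_a)_i\bigr)_{a\le t}\in\C^t
$$
at the point $(z_a(v_a)_i)_{a\le t}$. This density is continuous. The random vector is the image, under the matrix with rows $\tilde v_a^T$, of a vector whose real coordinates are independent with densities at most $C\sqrt n$. By Lemma \ref{marg} each factor is at most $(Cn)^t/\det(I+\mathbf V^*\mathbf V)$.

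Let $r_a$ be the distance from $\tilde v_a$ to $E_{a-1}$. Then $\det(I+\mathbf V^*\mathbf V)=\prod_ar_a^2$ and $r_a\le(1+\|v_a\|^2)^{1/2}$. Hence
\begin{equation}\label{rint}
\E'\Bigl[1_\Omega\prod_a|\det\Sigma_a|^{-1}\Bigr]\le\Lambda\,n^{\ell t}\int_{\mathcal B}\prod_ar_a^{-2\ell-1}\,dv_1\cdots dv_t.
\end{equation}

\emph{Step 4: integration over the vectors.} Write $\tilde v_a=p_a+r_ao_a$, where $p_a\in E_{a-1}$ and $o_a$ is a unit vector orthogonal to $E_{a-1}$. The eigenvalue equation gives
$$
B_to_a=z_ao_a+b_a,\qquad b_a=-r_a^{-1}(B_{a-1}-z_a)p_a\in E_{a-1}.
$$
Thus $B_t$ is triangular in the orthonormal basis $(o_a)$, and $\sum_a\|b_a\|^2\le C_1n$ on $\mathcal B$.

Let $T_a$ be the operator on $\C^{n+t}$ which equals $B_{a-1}-z_a$ on $E_{a-1}$ and the identity on $E_{a-1}^\perp$. It depends only on $v_1,\dots,v_{a-1}$. The vector $(0,e_a)$ is orthogonal to $E_{a-1}$ and to $(v_a,0)$. Therefore
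\begin{equation}\label{T}
r_a^2\,(1+\|b_a\|^2)=\|T_a\tilde v_a\|^2=1+\|T_a(v_a,0)\|^2.
\end{equation}
By \eqref{amgm}, $\prod_a(1+\|b_a\|^2)^{\ell+1/2}\le\Lambda$ on $\mathcal B$. So on $\mathcal B$ we have
$$
\prod_ar_a^{-2\ell-1}\le\Lambda\prod_a\bigl(1+\|T_a(v_a,0)\|^2\bigr)^{-\ell-1/2}\,1\{\|B_{a-1}\|_\HS^2\le C_1n\}.
$$

Let $J_a$ be the product of the singular values of the restriction of $T_a$ to $V_a\times\{0\}$. By Cauchy interlacing, $J_a\ge\prod_j\min(1,\sigma_j)$, where $\sigma_j$ are now the singular values of $B_{a-1}-z_a$. When the indicator above equals one, \eqref{amgm} gives
$$
J_a\ge\frac{|\det(B_{a-1}-z_a)|}{\prod_j\max(1,\sigma_j)}\ge(n/t)^{-Ct}\prod_{b<a}|z_a-z_b|.
$$
Moreover,
$$
\int_{V_a}\bigl(1+\|T_a(v,0)\|^2\bigr)^{-\ell-1/2}dv=J_a^{-2}\,\frac{\pi^\ell\,\Gamma(1/2)}{\Gamma(\ell+1/2)}\le J_a^{-2}(C/\ell)^\ell.
$$
We integrate over $v_t,v_{t-1},\dots,v_1$ in this order. Since $(Cn/\ell)^{\ell t}\le\Lambda$, the right-hand side of \eqref{rint} is at most $\Lambda\prod_{b<a}|z_a-z_b|^{-2}$. The remaining factors of $\mathcal D(\mathbf z)$ have product at most $C^{t^2}$. This proves the lemma for complex $A$.

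\emph{Step 5: real matrices.} Step 1 is unchanged. In Step 2 we use the $2t$ vectors $v_1,\bar v_1,\dots,v_t,\bar v_t$ and the points $z_1,\bar z_1,\dots,z_t,\bar z_t$, and we work in $\C^{n+2t}$. As $A$ is real, $(A-\bar z_a)\bar v_a$ is the conjugate of $(A-z_a)v_a$. So the definition of $\mathcal B$ carries over. We number $\tilde v_k,E_k,B_k,r_k,o_k,b_k$ by $k\le2t$.

In Step 3, Lemma \ref{marg} now bounds the factor of each row by
$$
(Cn)^t\det(I+\mathbf V_{\R}^T\mathbf V_{\R})^{-1/2},\qquad\mathbf V_{\R}=(\Re\mathbf V,\Im\mathbf V).
$$
The matrix $(\mathbf V,\overline{\mathbf V})$ equals $\sqrt2\,\mathbf V_{\R}$ times a unitary matrix. The factor is therefore at most $(Cn)^t\prod_{k\le2t}r_k^{-1}$. Thus \eqref{rint} holds with the integrand $\prod_ar_{2a-1}^{-\ell-1}r_{2a}^{-\ell}$.

Complex conjugation, followed by the exchange of $e_{2b-1}$ and $e_{2b}$ for all $b$, is an isometry. It preserves $E_{2a-2}$ and maps $\tilde v_{2a-1}$ to $\tilde v_{2a}$. So the component $\gamma o_{2a-1}+r_{2a}o_{2a}$ of $\tilde v_{2a}$ orthogonal to $E_{2a-2}$ has norm $r_{2a-1}$. The $o_{2a-1}$-component of the equation $B_{2t}\tilde v_{2a}=\bar z_a\tilde v_{2a}$ gives $2|\Im z_a|\,|\gamma|\le r_{2a}\|b_{2a}\|$. Hence
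$$
r_{2a}^{-1}\le C\,|\Im z_a|^{-1}\,(1+\|b_{2a}\|^2)^{1/2}\,r_{2a-1}^{-1}.
$$
By \eqref{amgm}, the integrand is at most $\Lambda\prod_a|\Im z_a|^{-\ell}r_{2a-1}^{-2\ell-1}$ on $\mathcal B$. Now apply Step 4 to $\tilde v_{2a-1}$, with $T_a$ built from $B_{2a-2}-z_a$. The determinant of this operator has modulus $\prod_{b<a}|z_a-z_b||z_a-\bar z_b|$. We obtain the bound $\Lambda/\mathcal D(\mathbf z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N(z)$ consist of the last $\ell$ rows of $A-z$. Fischer's inequality for positive definite matrices gives
$$
e^{2U_\eta(z)}\le\det\bigl(M(z)M(z)^*+\eta^2\bigr)\det\bigl(N(z)N(z)^*+\eta^2\bigr).
$$
On $\Omega$ and for $|z|\le K$, the last factor is at most $(Cn/t)^\ell$ by \eqref{amgm}. With \eqref{factor} we get, on $\Omega$,
$$
\prod_ae^{U_\eta(z_a)-U(z_a)}\le\Lambda\prod_a\Bigl(\frac{\det(M(z_a)M(z_a)^*+\eta^2)}{\det(M(z_a)M(z_a)^*)}\Bigr)^{1/2}|\det\Sigma(z_a)|^{-1}.
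$$
Integrate over the last $\ell$ rows by Lemma \ref{key}. Then integrate over the other rows by H\"older's inequality and Lemma \ref{rect}. The result is
\begin{equation}\label{joint}
\mathcal D(\mathbf z)\,\E\Bigl[1_\Omega\prod_{a=1}^te^{U_\eta(z_a)-U(z_a)}\Bigr]\le\Lambda.
\end{equation}

The density bound on $\nu$ implies, uniformly in $w\in\C$, that
$$
\int\log\frac1{|z-w|}\,d\nu(z)\le C\log(n/t),\qquad\int\log\frac1{|\Im z|}\,d\nu(z)\le C\log(n/t).
$$
To see this, split each integral according to whether the denominator exceeds $t/n$. Consequently $\int\log\mathcal D\,d\nu^{\otimes t}\ge-Ct^2\log(n/t)$. Jensen's inequality for $\nu^{\otimes t}$ now gives
$$
\exp\Bigl(t\int(U_\eta-U)\,d\nu\Bigr)\le\Lambda\int\mathcal D(\mathbf z)\prod_{a=1}^te^{U_\eta(z_a)-U(z_a)}\,d\nu^{\otimes t}(\mathbf z).
$$
Multiply by $1_\Omega$, take expectations and apply \eqref{joint}.
\end{proof}

\end{document}
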